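\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{examples}[equation]{Examples}
\newtheorem{hypotheses}[equation]{Hypotheses}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}

\title{Gluing $C^*$-algebras along Morita equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

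\begin{document}

\begin{abstract}
Let a possibly non-Hausdorff space $T$ be covered by a compact family of closed sets. We prove that $C^*$-algebras given over the members of the family, and coherently Morita equivalent over the intersections, can always be glued into a $C^*$-algebra over $T$, uniquely up to Morita equivalence. This is a $C^*$-algebraic counterpart of a theorem of To\"en. It applies to locally finite closed covers, to Fell's cover of a primitive ideal space by limit sets, and to all surjections of compact Hausdorff spaces. As a consequence, every $C^*$-algebra can be twisted by a $2$-cocycle on such a cover of its primitive ideal space, and an exact sequence of Picard groups determines which twists are trivial.
\end{abstract}

\maketitle

\section{Introduction}

The theory of continuous-trace $C^*$-algebras rests on two gluing theorems. The first assembles a Hilbert module from local pieces, and gives Raeburn's computation of the Picard group \cite{Rae}. The second assembles a $C^*$-algebra from local pieces, and gives an algebra with any prescribed Dixmier--Douady class \cite{DD,RT}. Crisp \cite{Cr-glue}, building on his descent theory \cite{Cr-desc}, extended the first theorem to an arbitrary $C^*$-algebra and a locally finite closed cover of its primitive ideal space. He deduced that two algebras which are Morita equivalent up to a $2$-cocycle have isomorphic relative Picard groups. In those results the global algebras are given in advance, so they do not say which local data, or which cocycles, come from $C^*$-algebras.

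Here we prove the second gluing theorem for arbitrary $C^*$-algebras, and for a much larger class of covers. We allow any family $(F_k)_{k\in K}$ of closed subsets of a space $T$ that is indexed by a compact Hausdorff space and has closed graph. Theorem \ref{thm:main} says that $C^*$-algebras, Morita equivalences and Hilbert modules all glue along such a family. There is no hypothesis of separability, nuclearity, local triviality or finite dimension.

The theorem has three main special cases. For a locally finite closed cover, the assertions about modules and bimodules are those of \cite{Cr-glue}, and the existence of the glued algebra is the new part. For Fell's cover by limit sets \cite{Fell1,Fell2}, it says exactly which additional data on a field of $C^*$-algebras over Fell's Hausdorff space produce a $C^*$-algebra with primitive ideal space $T$. For Hausdorff $T$, it says that $C(T)$-algebras, with Morita equivalences, form a $2$-stack for surjections of compact spaces. In particular, a saturated Fell bundle over a closed equivalence relation on a compact space has a $C^*$-algebra, well defined up to Morita equivalence, even if the relation has no Haar system (Corollary \ref{cor:Fell}).

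We apply the theorem to extend the Dixmier--Douady and Raeburn theories to all $C^*$-algebras (Theorem \ref{thm:twist}). The second cohomology of a cover acts on the Morita classes of $C^*$-algebras with primitive ideal space $T$. The orbits are the classes of Morita equivalence up to a cocycle, and the stabilisers are given by an exact sequence of Picard groups. The action can be nontrivial although every continuous-trace subquotient has zero Dixmier--Douady class (Example \ref{ex:twist}). This falls short of a classification: we do not compute the cohomology groups or the stabilisers for a general $T$.

Our model is To\"en's theorem that a linear dg-category which locally has a compact generator has one globally \cite{Toen}. On the operator-algebraic side, the closest earlier constructions are the algebras of Fell bundles over groupoids with Haar systems \cite{Kum,MW}, the Dixmier--Douady theory of Fell algebras \cite{aHKS}, and Pennig's Morita bundle gerbes \cite{Pen}. These work with open covers or open maps, as does the descent theory in \cite{Hen}. Descent along surjections of compact spaces is studied for sheaves in \cite{Hai}.

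Over an open cover, a Hilbert module on one piece extends by zero, and the glued algebra can be written down as a convolution algebra. Over closed sets this is impossible, and it is not obvious that a gluing datum admits even one nonzero module. We construct modules as limits of approximate ones, which are finite matrices satisfying the cocycle identity on finitely many vectors up to a small error. Over a single $F_k$ such a matrix can be improved to any accuracy. The improvements are patched together with quasicentral approximate units \cite{Arv,AP}, which take the place of partitions of unity on $T$. The iteration follows the pattern of Michael's selection theorem \cite{Mic} and of Elliott's approximate intertwining \cite{Ell}.

The paper is organised as follows. Section \ref{sec:defs} contains the definitions and the main theorem, and Section \ref{sec:tech} the patching tools. In Section \ref{sec:strict} we glue along isomorphisms, and in Section \ref{sec:Morita} along Morita equivalences. Section \ref{sec:twist} treats twists and Picard groups.

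\section{Pulling apart $C^*$-algebras}\label{sec:defs}

\begin{hypotheses}\label{hyp}
Throughout, $T$ is a $T_0$-space, $K$ is a compact Hausdorff space, and $F$ is a closed subset of $K\times T$ whose slices $F_k=\{t\mid (k,t)\in F\}$ cover $T$. We put $F^{(0)}=T$ and
\[
F^{(n)}=\{(k_1,\dots,k_n,t)\in K^n\times T\mid t\in F_{k_1}\cap\dots\cap F_{k_n}\}.
\]
\end{hypotheses}

\begin{examples}\label{ex:covers}
\begin{enumerate}[\rm(a)]
\item Let $(F_i)_{i\in I}$ be a locally finite closed cover of $T$. Let $K=I\cup\{\infty\}$ be the one-point compactification of the discrete set $I$, and put $F_\infty=\emptyset$. Local finiteness says that $F$ is closed.
\item Let $q:K\to T$ be a continuous surjection of compact Hausdorff spaces, and let $F$ be its graph. Then $F\cong K$ and $F^{(2)}\cong K\times_TK$.
\item Let $T$ be a primitive ideal space. The closed subsets of $T$ form a compact Hausdorff space in Fell's topology \cite{Fell2}. Let $K$ be the closure of the set of closures of points, and let $F=\{(k,t)\mid t\in k\}$. If $t\notin k$, then $t$ has a compact neighbourhood missing $k$, and so $F$ is closed.
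\end{enumerate}
\end{examples}

We use the language of Hilbert modules and equivalence bimodules from \cite{RW}. Hilbert modules are right modules, $\cK$ denotes compact operators, and $|x|^2=\ip xx$.

A \emph{$C^*$-algebra over} a space $S$ is a $C^*$-algebra $D$ with a continuous map $\Prim D\to S$. An equivalence bimodule between two such algebras is an \emph{equivalence over $S$} if its Rieffel homeomorphism commutes with the maps to $S$. For closed $G\subseteq S$ we write $D|_G$ for the quotient whose primitive ideal space is the preimage of $G$. We use the same notation for Hilbert modules and their elements. An algebra over $F^{(n)}$ is also an algebra over $T$ and over $K^n$. Its restriction to a point of $K^n$ is written $D(k_1,\dots,k_n)$.

\begin{definition}
Let $D$ be a $C^*$-algebra over $F^{(m)}$, and let $F^{(n)}\to F^{(m)}$ be the surjection retaining the $K$-coordinates $i_1<\dots<i_m$. The \emph{pull-back} $D_{i_1\dots i_m}$ is the restriction to $F^{(n)}$ of the algebra $C(K^{n-m})\otimes D$ over $K^n\times T$. Its primitive ideal space is $F^{(n)}\times_{F^{(m)}}\Prim D$. The map $d\mapsto d_{i_1\dots i_m}$ induced by $d\mapsto 1\otimes d$ is a nondegenerate embedding. Hilbert modules are pulled back by tensoring along this embedding. The integer $n$ will be clear from the context. When $m=0$ we write $D^{(n)}$ for the pull-back, and regard $D$ as a subalgebra of it.
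\end{definition}

Pull-backs are transitive, and they commute with restrictions, with tensor products of bimodules, and with $\cK$. In Example \ref{ex:covers}(a) we have $A^{(1)}=\bigoplus_iA|_{F_i}$ and $A^{(2)}=\bigoplus_{i,j}A|_{F_i\cap F_j}$.

\begin{definition}
A \emph{gluing datum} is a triple $\mathcal B=(B,E,\mu)$, where $B$ is a $C^*$-algebra over $F$, $E$ is a $(B_1,B_2)$-equivalence over $F^{(2)}$, and
\[
\mu:E_{12}\otimes_{B_2}E_{23}\to E_{13}
\]
is an isomorphism of equivalence bimodules over $F^{(3)}$ which is associative over $F^{(4)}$. We often write $\mu$ as juxtaposition.

A \emph{module over $\mathcal B$} is a Hilbert $B$-module $Z$ with a unitary $\zeta:Z_2\to Z_1\otimes_{B_1}E$ such that
\begin{equation}\label{eq:cocycle}
(1\otimes\mu)(\zeta_{12}\otimes1)\zeta_{23}=\zeta_{13}.
\end{equation}
Maps of modules are adjointable operators commuting with the unitaries $\zeta$.

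An \emph{equivalence} from $\mathcal B'$ to $\mathcal B$ is a $(B',B)$-equivalence $M$ over $F$, with an isomorphism of equivalence bimodules $\theta:E'\otimes M_2\to M_1\otimes E$ such that
\begin{equation}\label{eq:morphism}
(1\otimes\mu)(\theta_{12}\otimes1)(1\otimes\theta_{23})=\theta_{13}(\mu'\otimes1).
\end{equation}
An isomorphism of equivalences is a unitary bimodule map commuting with the maps $\theta$.
\end{definition}

Equivalences are composed by taking tensor products, and inverted by taking dual bimodules. Tensoring with an equivalence identifies the modules over $\mathcal B'$ with those over $\mathcal B$.

A $C^*$-algebra $A$ over $T$ is pulled apart into the datum $\cP A=(A^{(1)},A^{(2)},m)$, where $m$ is multiplication. In the same way $X\mapsto X^{(1)}$ turns Hilbert $A$-modules into modules over $\cP A$, and equivalences over $T$ into equivalences of gluing data.

\begin{theorem}\label{thm:main}
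Assume Hypotheses \ref{hyp}.
\begin{enumerate}[\rm(a)]
\item Every gluing datum $\mathcal B$ is equivalent to $\cP A$ for some $C^*$-algebra $A$ over $T$. If $\Prim B\to F$ is a homeomorphism, then so is $\Prim A\to T$. If $B$ is separable, then $A$ can be chosen separable.
\item For $C^*$-algebras $A',A$ over $T$, pulling apart is an equivalence from the groupoid of $(A',A)$-equivalences over $T$ to the groupoid of equivalences from $\cP A'$ to $\cP A$. In particular the algebra in {\rm(a)} is unique up to Morita equivalence over $T$.
\item In {\rm(a)}, the $C^*$-category of modules over $\mathcal B$ is unitarily equivalent to that of Hilbert $A$-modules.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:Fell}
Let $R$ be a closed equivalence relation on a compact Hausdorff space $K$. Every saturated upper semicontinuous Fell bundle over $R$ is equivalent, as a gluing datum, to the pull-back of a $C(K/R)$-algebra. This algebra is unique up to Morita equivalence over $K/R$.
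\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to Example \ref{ex:covers}(b), with $T=K/R$. Take for $B$ and $E$ the spaces of continuous sections over the diagonal and over $R$, and for $\mu$ the multiplication of the bundle. Saturation says that $E$ is an equivalence and that $\mu$ is onto.
\end{proof}

\section{Some technical preliminaries}\label{sec:tech}

Our local-to-global arguments will all have the following form. There is a set of \emph{candidates}. Each candidate $\sigma$ has \emph{errors} $x_1(\sigma),\dots,x_r(\sigma)$, which are elements of Hilbert modules over $C^*$-algebras over $T$. Tolerances $\eps_1,\dots,\eps_r>0$ are fixed in advance. We call $\sigma$ \emph{good on} a closed set $G\subseteq T$ if $\|x_j(\sigma)|_G\|<\eps_j$ for every $j$.

\begin{lemma}\label{lem:compact}
Suppose that
\begin{enumerate}[\rm(i)]
\item for each $k\in K$ some candidate is good on $F_k$; and
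\item whenever some candidate is good on $G$ and some candidate is good on $G'$, some candidate is good on $G\cup G'$.
\end{enumerate}
Then some candidate is good on $T$.
\end{lemma}

\begin{proof}
Let $D$ be a $C^*$-algebra with a continuous map $\psi:\Prim D\to T$, and let $x\in D$ and $\eps>0$. The set $Q=\{P\in\Prim D\mid\|x+P\|\ge\eps\}$ is compact, and hence so is the closed subset $\{(k,P)\mid\psi(P)\in F_k\}$ of $K\times Q$. The image of this subset in $K$ is $\{k\mid\|x|_{F_k}\|\ge\eps\}$, which is therefore closed. Passing to $|x|^2$ gives the same conclusion for elements of Hilbert $D$-modules.

It follows that a candidate which is good on $F_k$ is good on $F_l$ for all $l$ in a compact neighbourhood $C$ of $k$. The set $F_C=\bigcup_{l\in C}F_l$ is closed, because the projection $C\times T\to T$ is a closed map. The candidate is good on $F_C$, since norms are attained at primitive ideals. Finitely many of the sets $F_C$ cover $T$, so (ii) completes the proof.
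\end{proof}

Condition (ii) will always come from the next lemma. Approximate units consist of positive contractions.

\begin{lemma}\label{lem:patch}
Let $L$ be a $C^*$-algebra over $T$, and let $G,G'\subseteq T$ be closed. The convex hull of any approximate unit of $I=\ker(L\to L|_G)$ contains an approximate unit $(h)$ of $I$ for which the nets
\[
g=(1-h)^{1/2},\qquad g'=h^{1/2}
\]
asymptotically commute with every element of $L$. For all $x,x'\in L$,
\begin{equation}\label{eq:patch}
\limsup\big\|(gxg+g'x'g')|_{G\cup G'}\big\|\le\max\big(\|x|_G\|,\|x'|_{G'}\|\big).
\end{equation}
The same bound holds for $(xg,x'g')\in X\oplus X'$, when $x$ and $x'$ belong to Hilbert $L$-modules $X$ and $X'$.
\end{lemma}

\begin{proof}
The first assertion is the existence of quasicentral approximate units \cite[Theorem 1]{Arv}, together with polynomial approximation of the square root. Write $x=y+i$ and $x'=y'+i'$, where
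\[
\|y\|=\|x|_G\|,\qquad\|y'\|=\|x'|_{G'}\|,\qquad i|_G=0,\qquad i'|_{G'}=0.
\]
Then $gig\to0$, and $g'i'g'$ vanishes on $G\cup G'$. Since $g^2+g'^2=1$, we have $\|gyg+g'y'g'\|\le\max(\|y\|,\|y'\|)$. This proves \eqref{eq:patch}. For modules, apply \eqref{eq:patch} to $|x|^2$ and $|x'|^2$.
\end{proof}

When using this lemma we write $a\approx b$ if $\|a-b\|\to0$ along the net. An approximate unit of $\ker(D\to D|_G)$ pulls back to an approximate unit of the corresponding ideal in any pull-back of $D$.

\begin{lemma}\label{lem:frames}
Let $X$ and $Y$ be Hilbert $D$-modules, with $Y$ full. There is a net of compact contractions $w:X\to Y^n$, with $n$ varying, such that $w^*wx\to x$ for all $x\in X$.
\end{lemma}

\begin{proof}
Given $w_1,\dots,w_n\in\cK(X,Y)$ and $\eps>0$, put $a=\sum w_j^*w_j$. Let $w$ be the column with entries $w_j(a+\eps)^{-1/2}$. Then $w^*w=a(a+\eps)^{-1}\le1$, and $w^*ww_j^*\to w_j^*$ as $\eps\to0$. Since $Y$ is full, the ranges of the operators in $\cK(Y,X)$ span a dense subspace of $X$.
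\end{proof}

\section{Gluing along isomorphisms}\label{sec:strict}

\subsection{Gluing elements}
A \emph{strict datum} is a $C^*$-algebra $D$ over $F$, with an isomorphism $\varphi:D_2\to D_1$ over $F^{(2)}$ such that $\varphi_{12}\varphi_{23}=\varphi_{13}$. For $d\in D$ put
\[
\partial d=\varphi(d_2)-d_1.
\]
We call $d$ \emph{invariant on $G$} if $\partial d|_G=0$, and \emph{invariant} if $\partial d=0$. Every algebra of the form $A^{(1)}$ carries a canonical strict datum, for which the elements of $A$ are invariant.

Fix $k\in K$. Setting the first coordinate equal to $k$ in $\varphi$ gives an isomorphism $\varphi^k:D|_{F_k}\to D(k)^{(1)}$. By the cocycle identity, it carries $\varphi$ to the canonical datum. So for $a\in D(k)$ the element
\[
\tau_k(a)=(\varphi^k)^{-1}(a)\in D|_{F_k}
\]
is invariant. Its value at $k$ is $a$, because $\varphi(k,k)$ is an idempotent automorphism. For $d\in D$ we have
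\begin{equation}\label{eq:tau}
\varphi^k\big(d|_{F_k}-\tau_k(d(k))\big)=(\partial d)(k,\cdot\,).
\end{equation}

\begin{lemma}\label{lem:extend}
If $d\in D$ is invariant on a closed set $H\subseteq T$, then some invariant element of $D$ agrees with $d$ on $H$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. Take as candidates the elements $y\in D$ with $y|_H=0$ and $\|y\|\le\|\partial d\|$. The error of $y$ is $\partial(d-y)$, with tolerance $\delta$.

By \eqref{eq:tau}, the element $d|_{F_k}-\tau_k(d(k))$ has norm at most $\|\partial d\|$ and vanishes on $H\cap F_k$. It therefore lifts to a candidate, whose error vanishes on $F_k$.

Suppose that $y$ is good on $G$ and $y'$ is good on $G'$. Apply Lemma \ref{lem:patch} to $L=M_2(D_1)$ and to the approximate unit $\diag(h_1,\varphi(h_2))$, where $h$ runs through an approximate unit of $\ker(D\to D|_G)$. Convex combinations preserve this form. We obtain nets $g,g'$ in the unitisation of $D$ such that
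\[
g_1x\approx xg_1\approx\varphi(g_2)x\approx x\varphi(g_2)\qquad(x\in D_1),
\]
and similarly for $g'$. Then $y''=gyg+g'y'g'$ is a candidate, and
\[
\partial(d-y'')\approx g_1\,\partial(d-y)\,g_1+g'_1\,\partial(d-y')\,g'_1 .
\]
By \eqref{eq:patch}, $y''$ is eventually good on $G\cup G'$.

Lemma \ref{lem:compact} now gives $d'\in D$ with $d'|_H=d|_H$, $\|d'-d\|\le\|\partial d\|$ and $\|\partial d'\|<\delta$. Repeating this with $\delta=2^{-n}$ produces a Cauchy sequence, whose limit is the required element.
\end{proof}

\subsection{Gluing algebras}

\begin{proposition}\label{prop:strict}
The invariant elements of a strict datum $(D,\varphi)$ form a $C^*$-algebra $A$ over $T$. Multiplication $C(K)\otimes A\to D$ induces an isomorphism of strict data $A^{(1)}\cong D$.
\end{proposition}

\begin{proof}
For closed $G\subseteq T$ put $J_G=\ker(A\to D|_G)$. Applying Lemma \ref{lem:extend} to lifts of the elements $\tau_k(a)$ shows that $A\to D(k)$ is onto. By \eqref{eq:tau} its kernel is $J_{F_k}$. Every irreducible representation of $D$ factors through some $D(k)$, and so remains irreducible on $A$. As pure states of $A$ extend to pure states of $D$, the map $P\mapsto P\cap A$ sends $\Prim D$ onto $\Prim A$.

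Let $P\in\Prim D$ lie over $(k,t)\in F$. We claim that
\begin{equation}\label{eq:hull}
J_G\subseteq P\quad\Longleftrightarrow\quad t\in G.
\end{equation}
The implication from right to left is clear. If $t\notin G$, choose $a\in D(k)$ vanishing on $G$ and nonzero at $P$. Lift $\tau_k(a)$ to an element $d\in D$ with $d|_G=0$. Then $d$ is invariant on $G\cup F_k$, and Lemma \ref{lem:extend} gives an element of $J_G$ outside $P$.

Since $T$ is a $T_0$-space, \eqref{eq:hull} shows that $P\cap A\mapsto t$ is a well-defined map $\Prim A\to T$. The preimage of $G$ is the hull of $J_G$. So the map is continuous, and $A|_{F_k}=D(k)$.

The homomorphism $C(K)\otimes A\to D$ is $C(K)$-linear and onto on each fibre, so it is onto by a partition of unity on $K$. Its kernel consists of the functions $f:K\to A$ with $f(k)|_{F_k}=0$ for all $k$. Thus $A^{(1)}\cong D$ over $F$. The two strict data agree because both are $C(K^2)$-linear and fix $A$.
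\end{proof}

\begin{lemma}\label{lem:invariants}
If $A$ is a $C^*$-algebra over $T$, then every invariant element of $A^{(1)}$ belongs to $A$.
\end{lemma}

\begin{proof}
Let $d$ be invariant. Take as candidates the elements $a\in A$, with error $a-d$ and tolerance $\delta$. A lift of $d(k)\in A|_{F_k}$ has zero error on $F_k$, by \eqref{eq:tau}. Suppose that $a$ and $a'$ are good on $G$ and $G'$. Apply Lemma \ref{lem:patch} to $L=A^{(1)}$, starting from an approximate unit of $\ker(A\to A|_G)$. Then $gag+g'a'g'$ lies in $A$, and its error is asymptotically $g(a-d)g+g'(a'-d)g'$. By Lemma \ref{lem:compact}, $d$ is within $\delta$ of $A$.
\end{proof}

\subsection{Gluing modules}

\begin{proposition}\label{prop:modules}
The functor $X\mapsto X^{(1)}$ is a unitary equivalence from Hilbert $A$-modules to modules over $\cP A$. Moreover, Theorem \ref{thm:main}(b) holds.
\end{proposition}

\begin{proof}
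Given a module $(Z,\zeta)$ over $\cP A$, put $X=\{z\in Z\mid\zeta(z_2)=z_1\}$. Conjugation by $\zeta\oplus1$ makes the linking algebra $\cK(Z\oplus A^{(1)})$ into a strict datum. An element of it is invariant exactly when its four matrix entries are. The invariants in the upper right corner form $X$, and those in the lower right corner form $A$, by Lemma \ref{lem:invariants}. Hence $X$ is a Hilbert $A$-module. The natural map $X^{(1)}\to Z$ preserves inner products and commutes with the gluing maps. It is onto by Proposition \ref{prop:strict}.

Conversely, Lemma \ref{lem:invariants} applied to the linking algebra of a Hilbert $A$-module $X$ shows that the invariants in $X^{(1)}$ form $X$. A map of modules over $\cP A$ preserves invariants, and so does its adjoint. This proves the first assertion.

An equivalence from $\cP A'$ to $\cP A$ is a module $(Z,\zeta)$ such that $Z$ is an $(A'^{(1)},A^{(1)})$-equivalence over $F$ and $\zeta$ is left $A'^{(2)}$-linear. The invariants in the upper left corner of the linking algebra then form $A'$, and so $X$ is a Hilbert $A'$-$A$-bimodule. It is full on both sides, because $Z=X^{(1)}$ is full and pull-back induces surjections of primitive ideal spaces. It is an equivalence over $T$, because its linking algebra is an algebra over $T$ by Proposition \ref{prop:strict}. The natural unitaries above are bimodule maps, and (b) follows.
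\end{proof}

\section{Gluing along Morita equivalences}\label{sec:Morita}

Fix a gluing datum $\mathcal B=(B,E,\mu)$. Our task is to find a module over $\mathcal B$ that is full as a Hilbert $B$-module.

\subsection{Approximate modules}
A matrix $\zeta\in M_N(E)$ is the same thing as a compact operator from $(B^N)_2$ to $(B^N)_1\otimes E=E^N$. For $z\in B^N$ put
\[
\iota(\zeta,z)=|z_2|^2-|\zeta z_2|^2\in B_2,\qquad
\alpha(\zeta,z)=\zeta_{12}\zeta_{23}z_3-\zeta_{13}z_3\in E_{13}^N.
\]
These elements live over $F^{(2)}$ and $F^{(3)}$ respectively. We call a contraction $\zeta$ an \emph{$\eps$-cocycle on} a set $S\subseteq B^N$ if both have norm at most $\eps$ for every $z\in S$.

The next lemma is the main step. The bound in \eqref{eq:close} depends only on $\eps$, and not on $N$, $S'$ or $\delta$.

\begin{lemma}\label{lem:improve}
Let $S\subseteq S'$ be finite subsets of the unit ball of $B^N$. Let $\zeta$ be an $\eps$-cocycle on $S$, where $0<\eps\le1$, and let $\delta>0$. Then there are $m\ge1$ and contractions $\omega\in M_m(E)$ and $J\in M_{m,N}(B)$ such that
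\begin{gather}
\big\||z|^2-|Jz|^2\big\|<\delta,\quad\|\iota(\omega,Jz)\|<\delta,\quad\|\alpha(\omega,Jz)\|<\delta\qquad(z\in S'),\label{eq:better}\\
\|\omega J_2z_2-J_1\zeta z_2\|<4\sqrt\eps\qquad(z\in S).\label{eq:close}
\end{gather}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:compact}. The candidates are the triples $(m,\omega,J)$ with $\omega$ and $J$ contractive. The errors and tolerances are those displayed in \eqref{eq:better} and \eqref{eq:close}.

\emph{Step 1: an exact module over $F_k$.} Fix $k\in K$. In this step and the next, everything is restricted to $F_k$. We use the subscript $0$ for an additional first coordinate, held equal to $k$.

The space $E^k=E(k,\cdot\,)$ is a full Hilbert module over $B|_{F_k}$. The unitary
\[
\rho=\mu^{-1}:E_{02}\to E_{01}\otimes E_{12}
\]
satisfies \eqref{eq:cocycle}, because $\mu$ is associative. So $E^k$, and each finite direct sum of copies of it, is a module over the restricted datum. We write $\rho$ for the gluing map of any such sum.

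Let $v=\zeta(k,\cdot\,)$, a contraction from $(B|_{F_k})^N$ to $(E^k)^N$, and put $r=(1-v^*v)^{1/2}$. By Lemma \ref{lem:frames} there is a compact contraction $w:(B|_{F_k})^N\to(E^k)^n$ such that the contraction
\[
j=\begin{pmatrix}v\\ wr\end{pmatrix}:(B|_{F_k})^N\to Y:=(E^k)^{N+n}
\]
satisfies $\||z|^2-|jz|^2\|<\delta$ for $z\in S'$. We claim that
\begin{equation}\label{eq:local}
\|\rho j_2z_2-(j_1\otimes1)\zeta z_2\|<4\sqrt\eps\qquad(z\in S).
\end{equation}

The unitary $\mu$ takes the first component of this difference to $\zeta_{02}z_2-\zeta_{01}\zeta_{12}z_2$, which has norm at most $\eps$. The second component has norm at most $\|r_2z_2\|+\|r_1\zeta_{12}z_2\|$. The element $|r_2z_2|^2=|z_2|^2-|\zeta_{02}z_2|^2$ has norm at most $\eps$. Since $\mu$ is unitary and $\zeta$ is contractive,
\[
|r_1\zeta_{12}z_2|^2=|\zeta_{12}z_2|^2-|\zeta_{01}\zeta_{12}z_2|^2\le|z_2|^2-|\zeta_{01}\zeta_{12}z_2|^2 .
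\]
The right-hand side is within $2\eps$ of $|z_2|^2-|\zeta_{02}z_2|^2$, and so has norm at most $3\eps$. The total is at most $\eps+\sqrt\eps+\sqrt{3\eps}<4\sqrt\eps$, which proves \eqref{eq:local}.

\emph{Step 2: a candidate that is good on $F_k$.} By Lemma \ref{lem:frames} there is a net of compact contractions $u:Y\to(B|_{F_k})^m$ such that $p=u^*u$ tends pointwise to the identity. The same convergence then holds on every pull-back of $Y$, and on its tensor products with bimodules. Put
\[
J=uj,\qquad\omega=(u_1\otimes1)\,\rho\,u_2^* .
\]
These are compact contractions, so they are matrices over $B|_{F_k}$ and $E|_{F_k}$. For $z\in S'$ and $y=jz$ we have $|Jz|^2\to|y|^2$, and
\begin{align*}
\iota(\omega,Jz)&=\ip{y_2}{p_2y_2}-\ip{\rho p_2y_2}{(p_1\otimes1)\rho p_2y_2},\\
\alpha(\omega,Jz)&=(u_1\otimes1)\big[(1\otimes\mu)(\rho_{12}p_2\otimes1)\rho_{23}-\rho_{13}\big]p_3y_3,\\
\omega J_2z_2-J_1\zeta z_2&=(u_1\otimes1)\big[\rho p_2y_2-(j_1\otimes1)\zeta z_2\big].
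\end{align*}
The first expression tends to zero because $\rho$ is unitary, and the second because $\rho$ satisfies \eqref{eq:cocycle}. For $z\in S$ the third eventually has norm less than $4\sqrt\eps$, by \eqref{eq:local}. Fix $u$ far enough along the net. Contractions lift through surjections of $C^*$-algebras, and hence through corners of surjections of linking algebras. So $J$ and $\omega$ lift to contractive matrices over $B$ and $E$, giving a candidate that is good on $F_k$.

\emph{Step 3: patching.} Let $(m,\omega,J)$ be good on $G$, and let $(m',\omega',J')$ be good on $G'$. Apply Lemma \ref{lem:patch} to the linking algebra of $E$ and to the approximate unit $\diag(h_1,h_2)$, where $h$ runs through an approximate unit of $\ker(B\to B|_G)$. We obtain nets $g,g'$ in the unitisation of $B$ which asymptotically commute with $B$ and satisfy
\[
g_1e\approx eg_2,\qquad g'_1e\approx eg'_2\qquad(e\in E).
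\]
Put
\[
\omega''=\omega\oplus\omega',\qquad J''=\begin{pmatrix}Jg\\ J'g'\end{pmatrix}.
\]
Then $J''^*J''\le g^2+g'^2=1$, so $(m+m',\omega'',J'')$ is a candidate. Since $J''z\approx(Jzg,J'zg')$, we find that
\begin{align*}
|z|^2-|J''z|^2&\approx g\big(|z|^2-|Jz|^2\big)g+g'\big(|z|^2-|J'z|^2\big)g',\\
\iota(\omega'',J''z)&\approx g_2\,\iota(\omega,Jz)\,g_2+g'_2\,\iota(\omega',J'z)\,g'_2,\\
\alpha(\omega'',J''z)&\approx\big(\alpha(\omega,Jz)g_3,\ \alpha(\omega',J'z)g'_3\big),\\
\omega''J''_2z_2-J''_1\zeta z_2&\approx\big((\omega J_2z_2-J_1\zeta z_2)g_2,\ (\omega'J'_2z_2-J'_1\zeta z_2)g'_2\big).
\end{align*}
The last line uses $g_1\zeta z_2\approx\zeta z_2g_2$ and the same relation for $g'$. The proof of \eqref{eq:patch} is valid for any approximate unit, so the bound applies in each of the pull-backs of $B$. It shows that the new candidate is eventually good on $G\cup G'$.
\end{proof}

We next replace $J$ by an isometry.

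\begin{lemma}\label{lem:step}
Let $\zeta$ be an $\eps$-cocycle on a finite subset $S$ of the unit ball of $B^N$, where $0<\eps\le1$, and let $\eps'>0$. There are a finite subset $S'\supseteq S$ of that ball, an adjointable isometry $V:B^N\to B^{N'}$, and an $\eps'$-cocycle $\zeta'\in M_{N'}(E)$ on $VS'$, such that
\[
\zeta z_2\in\sum_{y\in S'}y_1E\qquad\text{and}\qquad\|\zeta'V_2z_2-V_1\zeta z_2\|<5\sqrt\eps\qquad(z\in S).
\]
\end{lemma}

\begin{proof}
The left action of $B$ on $E$ is nondegenerate. By Cohen factorisation we can choose $S'$ so that for each $z\in S$ we have $\zeta z_2=\sum_{y\in S'}y_1e_{y,z}$ with $e_{y,z}\in E$. Apply Lemma \ref{lem:improve}, and put
\[
r=(1-J^*J)^{1/2},\qquad V=\begin{pmatrix}J\\ r\end{pmatrix}:B^N\to B^{m+N},\qquad\zeta'=\omega\oplus0.
\]
For $y\in S'$ we have $\|ry\|^2<\delta$, and so $\zeta'$ is a $2\delta$-cocycle on $VS'$. For $z\in S$,
\[
\|\zeta'V_2z_2-V_1\zeta z_2\|<4\sqrt\eps+\|r_1\zeta z_2\|\le4\sqrt\eps+\sqrt\delta\sum_y\|e_{y,z}\|.
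\]
Both conclusions hold when $\delta$ is small enough.
\end{proof}

\subsection{Passing to the limit}

\begin{proposition}\label{prop:enough}
For each $b\in B$ there is a module $(Z,\zeta)$ over $\mathcal B$, countably generated over $B$, containing an element $z$ with $|z|^2=b^*b$.
\end{proposition}

\begin{proof}
Assume that $\|b\|\le1$. The matrix $\zeta^0=0\in M_1(E)$ is a $1$-cocycle on $S^0=\{b\}$. Apply Lemma \ref{lem:step} repeatedly, and let $Z^\infty$ be the inductive limit of the resulting modules $B^{N_n}$ along the isometries $V$. Regard $B^{N_n}$ as a submodule of $Z^\infty$, and $E^{N_n}$ as a submodule of $Z^\infty_1\otimes E$. We obtain increasing finite sets $S^n\subseteq B^{N_n}$, and $4^{-n}$-cocycles $\zeta^n$ on $S^n$, with
\begin{equation}\label{eq:tower}
\zeta^nz_2\in\sum_{y\in S^{n+1}}y_1\otimes E,\qquad\|\zeta^{n+1}z_2-\zeta^nz_2\|<5\cdot2^{-n}\qquad(z\in S^n).
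\end{equation}
Let $Z$ be the closed submodule of $Z^\infty$ generated by $S=\bigcup_nS^n$. It contains $b$.

By \eqref{eq:tower}, for $z\in S$ the sequence $\zeta^nz_2$ converges in $Z_1\otimes E$. So $\zeta^nx$ converges for every $x$ in the algebraic $B_2$-submodule generated by these $z_2$. We also have
\[
\big\|(1-\zeta^{n*}\zeta^n)^{1/2}x\big\|\to0,
\]
since for $x=z_2$ the square of this norm is $\|\iota(\zeta^n,z)\|$. The limit therefore extends to a $B_2$-linear map $\zeta:Z_2\to Z_1\otimes E$ preserving inner products.

To verify \eqref{eq:cocycle}, fix $z\in S$. Put $\xi^n=\zeta^n_{23}z_3$ for large $n$, and let $\xi=\zeta_{23}z_3$ be the limit of this sequence. By \eqref{eq:tower}, each $\xi^l$ is a finite sum of tensors $y_2\otimes e_{23}$ with $y\in S$. Hence $(\zeta^n_{12}\otimes1)\xi^l\to(\zeta_{12}\otimes1)\xi^l$ for fixed $l$. All of these maps are contractive, and so
\[
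(\zeta^n_{12}\otimes1)\xi^n\to(\zeta_{12}\otimes1)\xi.
\]
Since $\alpha(\zeta^n,z)\to0$, the identity \eqref{eq:cocycle} holds on $z_3$. These elements generate $Z_3$.

It remains to show that $\zeta$ is onto. For $k\in K$, the isomorphism
\[
\mu(k,k,k):E(k,k)\otimes E(k,k)\to E(k,k)
\]
has the form $1\otimes\epsilon$ for a bimodule unitary $\epsilon:E(k,k)\to B(k)$, because $E(k,k)$ is invertible. At the point $(k,k,k)$, equation \eqref{eq:cocycle} reads
\[
\zeta(k,k)\circ(1\otimes\epsilon)\circ\zeta(k,k)=\zeta(k,k).
\]
As $\zeta(k,k)$ is injective, it is the inverse of $1\otimes\epsilon$, and in particular it is onto. Now \eqref{eq:cocycle} at $(k,l,k)$ shows that $\zeta(k,l)\otimes1_{E(l,k)}$ is onto. Since $E(l,k)$ is invertible, $\zeta(k,l)$ is onto. The range of $\zeta$ is thus a closed $C(K^2)$-submodule which maps onto every fibre, and a partition of unity shows that it is all of $Z_1\otimes E$.
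\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, concluded}
Let $(Z,\zeta)$ be the Hilbert-module direct sum, over all $b\in B$, of the modules in Proposition \ref{prop:enough}. Then $Z$ is full. Put $D=\cK(Z)$, and make it into an algebra over $F$ by the Rieffel homeomorphism. Because $E$ is an equivalence over $F^{(2)}$, the map $x\mapsto x\otimes1$ is an isomorphism $D_1\to\cK(Z_1\otimes E)$ over $F^{(2)}$. Define $\varphi:D_2\to D_1$ by
\[
\varphi(x)\otimes1=\zeta x\zeta^*.
\]
By \eqref{eq:cocycle} this is a strict datum. Proposition \ref{prop:strict} gives a $C^*$-algebra $A$ over $T$ with $A^{(1)}\cong D$ as strict data. Under this isomorphism $Z$ is an $(A^{(1)},B)$-equivalence over $F$, and $\zeta$ is left $A^{(2)}$-linear. Thus $(Z,\zeta)$ is an equivalence from $\cP A$ to $\mathcal B$.

If $B$ is separable we need only one strictly positive $b$. Then $D$ is separable, and so is its subalgebra $A$.

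Suppose that $\Prim B\to F$ is a homeomorphism. Then so is $F\times_T\Prim A\to F$. Since $F\to T$ is surjective and closed, it follows that $\Prim A\to T$ is bijective and closed. This proves (a). Parts (b) and (c) follow from Proposition \ref{prop:modules}.\qed

\section{Twists and the Picard group}\label{sec:twist}

In this section $A$ and $A'$ are $C^*$-algebras whose primitive ideal spaces are identified with $T$. We write $\Pic_TA$ for the group of isomorphism classes of $(A,A)$-equivalences over $T$. Let $\check H^n(F)$ be the cohomology of the \v Cech complex whose $n$-cochains are the continuous functions $F^{(n+1)}\to\TT$.

If $c$ is a $2$-cocycle and $\mathcal B=(B,E,\mu)$ is a gluing datum, then $c\mathcal B=(B,E,c\mu)$ is again a gluing datum. The \emph{twist} $A^c$ is the $C^*$-algebra that Theorem \ref{thm:main} associates to $c\cP A$. It has primitive ideal space $T$, and it is well defined up to Morita equivalence over $T$.

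Extending the notion in \cite[\S5]{Cr-glue}, we say that $A'$ and $A$ are \emph{Morita equivalent up to a cocycle on $F$} if there is an $(A'^{(1)},A^{(1)})$-equivalence $N$ over $F$ with $N_2\cong N_1$. No condition is imposed over $F^{(3)}$. When $A'=A$, the classes of such $N$ form a subgroup $\Pic_F(A^{(1)})^{\mathrm{inv}}$ of $\Pic_F(A^{(1)})$.

\begin{theorem}\label{thm:twist}
Twisting defines an action of $\check H^2(F)$ on the Morita equivalence classes, over $T$, of $C^*$-algebras with primitive ideal space $T$.
\begin{enumerate}[\rm(a)]
\item Two algebras lie in the same orbit if and only if they are Morita equivalent up to a cocycle on $F$.
\item There is an exact sequence of groups
\[
1\to\check H^1(F)\to\Pic_TA\to\Pic_F(A^{(1)})^{\mathrm{inv}}\to\check H^2(F),
\]
and the image of the last map is the stabiliser of the class of $A$.
\item $\Pic_TA^c\cong\Pic_TA$ for every $2$-cocycle $c$.
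\end{enumerate}
\end{theorem}

\begin{proof}
By the Dauns--Hofmann theorem, the automorphisms of an $(A'^{(n)},A^{(n)})$-equivalence over $F^{(n)}$ are the multiplications by functions in $C(F^{(n)},\TT)$. These functions act in the same way on the two sides. Given $N$ as above and an isomorphism $\theta:N_2\to N_1$, there is therefore a unique $2$-cochain $c_\theta$ with
\[
\theta_{12}\theta_{23}=c_\theta\,\theta_{13}.
\]
Bracketing $\theta_{12}\theta_{23}\theta_{34}$ in two ways shows that $c_\theta$ is a cocycle. The other choices of $\theta$ are its multiples by $1$-cochains, and these multiply $c_\theta$ by the corresponding coboundaries. So the class $o(N)=[c_\theta]$ depends only on $N$. It is multiplicative under tensor products. By \eqref{eq:morphism},
\begin{equation}\label{eq:criterion}
(N,\theta)\text{ is an equivalence from }c'\cP A'\text{ to }c\cP A
\quad\Longleftrightarrow\quad c'=c\,c_\theta.
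\end{equation}

Taking $N=A^{(1)}$ shows that the class of $A^c$ depends only on $[c]$. An equivalence from $\mathcal B'$ to $\mathcal B$ is also one from $c\mathcal B'$ to $c\mathcal B$. Together with Theorem \ref{thm:main}(b), this shows that twisting respects Morita equivalence over $T$, and that $(A^c)^{c'}$ is equivalent to $A^{cc'}$. We thus have an action. By \eqref{eq:criterion} and Theorem \ref{thm:main}(b), $A'$ is equivalent to $A^c$ exactly when $[c]=o(N)$ for some $N$. This proves (a), and identifies the stabiliser in (b) with the image of $o$.

Theorem \ref{thm:main}(b) also identifies $\Pic_TA^c$ with the group of isomorphism classes of self-equivalences of $c\cP A$. By \eqref{eq:criterion} these are the pairs $(N,\theta)$ with $c_\theta=1$. This description does not involve $c$, which proves (c). The map $(N,\theta)\mapsto[N]$ has image $\ker o$. Its kernel consists of the pairs $(A^{(1)},\theta)$ with $\theta$ a $1$-cocycle, and two such pairs are isomorphic exactly when the cocycles are cohomologous. This completes the proof of (b).
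\end{proof}

For $A=C_0(T)$ and a locally finite closed cover, $A^c$ is the continuous-trace algebra classically associated to $c$. Our last example shows that twisting also carries information that continuous-trace subquotients do not see.

\begin{example}\label{ex:twist}
Let $L$ be a Hermitian line bundle over $S^2$. Let $A_L$ be the $C^*$-algebra of pairs of sequences
\[
f_n\in\Gamma\big(S^2,\operatorname{End}(\C\oplus\C)\big),\qquad f'_n\in\Gamma\big(S^2,\operatorname{End}(L\oplus\C)\big)
\]
which both converge to $\diag(\beta,\gamma)$, for the same $\beta,\gamma\in C(S^2)$. Its primitive ideal space is $T=S^2\times\Lambda$, where $\Lambda$ consists of two sequences, each converging to both of two points $\lambda_1,\lambda_2$. Every subquotient with continuous trace has a spectrum of dimension at most two, and so has zero Dixmier--Douady class.

Cover $T$ by the four products of a closed hemisphere with the closure of one of the sequences. Trivialising $L$ on the hemispheres identifies $A_L$ with $A_\C$ over each of these sets. On the intersections the identifications differ by inner automorphisms. By Theorem \ref{thm:twist}(a), $A_L$ is a twist of $A_\C$.

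Suppose that $M$ is an $(A_L,A_\C)$-equivalence over $T$. Let $p_1=\diag(1,0)$ and $p_2=\diag(0,1)$, in either algebra. Then $p_iMp_i$ is the module of sections of a line bundle over the compact Hausdorff space $S^2\times(\Lambda\setminus\{\lambda_{3-i}\})$. Its restrictions to all but finitely many of the spheres are therefore isomorphic to one line bundle $P_i$. Over a sphere indexed by a term of one of the sequences, $M$ is the module of sections of $\operatorname{Hom}(\C^2,W\otimes R)$. Here $R$ is a line bundle, and $W$ is $\C\oplus\C$ for the first sequence and $L\oplus\C$ for the second. The first sequence gives $P_1\cong P_2$, and the second gives $P_1\cong L\otimes P_2$. So the twist is trivial only when $L$ is.
\end{example}

\begin{thebibliography}{aHKS11}

\bibitem[AP77]{AP} C.~A. Akemann and G.~K. Pedersen, Ideal perturbations of elements in $C^*$-algebras, \emph{Math. Scand.} 41 (1977).

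\bibitem[Arv77]{Arv} W.~Arveson, Notes on extensions of $C^*$-algebras, \emph{Duke Math. J.} 44 (1977).

\bibitem[Cri20a]{Cr-desc} T.~Crisp, Descent of Hilbert $C^*$-modules, \emph{J. Noncommut. Geom.} 14 (2020).

\bibitem[Cri20b]{Cr-glue} T.~Crisp, Gluing Hilbert $C^*$-modules over the primitive ideal space, arXiv:2006.04615.

\bibitem[DD63]{DD} J.~Dixmier and A.~Douady, Champs continus d'espaces hilbertiens et de $C^*$-alg\`ebres, \emph{Bull. Soc. Math. France} 91 (1963).

\bibitem[Ell93]{Ell} G.~A. Elliott, On the classification of $C^*$-algebras of real rank zero, \emph{J. Reine Angew. Math.} 443 (1993).

\bibitem[Fel61]{Fell1} J.~M.~G. Fell, The structure of algebras of operator fields, \emph{Acta Math.} 106 (1961).

\bibitem[Fel62]{Fell2} J.~M.~G. Fell, A Hausdorff topology for the closed subsets of a locally compact non-Hausdorff space, \emph{Proc. Amer. Math. Soc.} 13 (1962).

\bibitem[Hai22]{Hai} P.~J. Haine, Descent for sheaves on compact Hausdorff spaces, arXiv:2210.00186.

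\bibitem[Hen14]{Hen} S.~Henry, Localic metric spaces and the localic Gelfand duality, arXiv:1411.0898.

\bibitem[aHKS11]{aHKS} A.~an Huef, A.~Kumjian and A.~Sims, A Dixmier--Douady theorem for Fell algebras, \emph{J. Funct. Anal.} 260 (2011).

\bibitem[Kum98]{Kum} A.~Kumjian, Fell bundles over groupoids, \emph{Proc. Amer. Math. Soc.} 126 (1998).

\bibitem[Mic56]{Mic} E.~Michael, Continuous selections I, \emph{Ann. of Math.} 63 (1956).

\bibitem[MW08]{MW} P.~S. Muhly and D.~P. Williams, Equivalence and disintegration theorems for Fell bundles and their $C^*$-algebras, \emph{Dissertationes Math.} 456 (2008).

\bibitem[Pen11]{Pen} U.~Pennig, Twisted $K$-theory with coefficients in $C^*$-algebras, arXiv:1103.4096.

\bibitem[Rae81]{Rae} I.~Raeburn, On the Picard group of a continuous trace $C^*$-algebra, \emph{Trans. Amer. Math. Soc.} 263 (1981).

\bibitem[RT85]{RT} I.~Raeburn and J.~L. Taylor, Continuous trace $C^*$-algebras with given Dixmier--Douady class, \emph{J. Austral. Math. Soc. Ser. A} 38 (1985).

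\bibitem[RW98]{RW} I.~Raeburn and D.~P. Williams, \emph{Morita Equivalence and Continuous-Trace $C^*$-Algebras}, Amer. Math. Soc., 1998.

\bibitem[To\"e12]{Toen} B.~To\"en, Derived Azumaya algebras and generators for twisted derived categories, \emph{Invent. Math.} 189 (2012).

\end{thebibliography}

\end{document}
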